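\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hm}{H_{\min}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Cond}{\mathrm{Cond}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Extractors against quantum adversaries\\ with asymptotically optimal seed length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicit extractors for $N$-bit sources that are secure against quantum adversaries and use a seed of $(1+o(1))\log N$ bits, which is optimal including the leading constant. The first construction tolerates arbitrary quantum side information. At constant error it achieves this seed length for conditional min-entropy $K=N^{o(1)}$ and outputs $K^{1-o(1)}$ bits, or $K-O(1)$ bits when $\log K=o(\log^{1/3}N)$. The second is for the bounded storage model. At constant error it outputs $\Omega(K)$ bits for every min-entropy $K$, against $(1-\alpha)K$ qubits of storage. The extractors of De and Vidick and their successors have seed length $O(\log N)$ at best in these regimes, with an unspecified constant.

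The main ingredient is an essentially lossless condenser that is secure against quantum side information. It is built from Nisan--Wigderson designs whose sets cover almost the whole universe, and it is analyzed through operator-valued lists.
\end{abstract}

\section{Introduction}

An extractor converts an imperfect $N$-bit source and a short uniform seed into nearly uniform bits. In cryptography the output must look uniform to an adversary who holds information about the source and later learns the seed. If that information is quantum, classical security is not enough~\cite{GKKRW07}. There are two standard models. In the \emph{bounded storage} model the source has min-entropy $K$ and the adversary keeps $b$ qubits. A \emph{quantum-proof} extractor must handle side information of any size, assuming only a bound on the conditional min-entropy.

For $K\le N/2$, a seed of $\log N-O(1)$ bits is necessary even without an adversary~\cite{NZ96,RT00}. The constant in front of $\log N$ is the exponent in the number of seeds, and several classical constructions bring it close to one~\cite{TZS06,SU05,GUV09}. In particular, Guruswami, Umans and Vadhan~\cite{GUV09} extract a constant fraction of the entropy with seed length $\log N+O(\log(K/\eps))$, where $\eps$ is the error.

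Less is known against quantum adversaries. Improving on Ta-Shma~\cite{TS09}, De and Vidick~\cite{DV10} showed that Trevisan's extractor~\cite{Tre01} outputs $\Omega((K-b)/K^\gamma)$ bits against $b$ qubits with seed length $O(\log N)$, provided $K\ge N^{\Omega(1)}$. De, Portmann, Vidick and Renner~\cite{DPVR12} showed that it is quantum-proof. Ben-Aroya and Ta-Shma~\cite{BT12} obtained $\Omega(K)$ bits from an $O(\log N)$-bit seed for storage rate $b/K$ below $1/2$, by first applying a classical lossless condenser. Their reduction needs bounded storage or a flat source. A proof that all condensers are quantum-proof was announced in~\cite{CCVW16} and later withdrawn.

Recently Cheng and Wu~\cite{CW26} gave quantum-proof extractors with seed length $O(\log(N/\eps))$ and linear output for every constant entropy rate. With the reduction of~\cite{BT12}, this handles every storage rate below one. They also obtain a leading constant close to one, but only for entropy rate close to one. For $K=N^{o(1)}$, the published quantum-proof options known to us are hashing~\cite{TSSR11}, whose seed is longer than its output, and Trevisan's extractor, whose seed length is of order $\log^2N/\log K$ or more.

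\paragraph{Quantum lists.}
A classical variable has low entropy when it is likely to fall in a short list. We use an operator version of this statement. A \emph{quantum list} of size $L$ assigns to each value $x$ an operator $0\le Q_x\le I$ on the adversary's system, with $\sum_xQ_x\le L\cdot I$. It \emph{catches} the source when the test $Q_x$ for the true value $x$ accepts. This is a hypothesis-testing form of smooth min-entropy (see~\cite{Tom16}). We prove that a map is a condenser by turning lists for its output into a list for its input.

\paragraph{Techniques.}
Ta-Shma, Umans and Zuckerman~\cite{TUZ07} observed that the advice string in Trevisan's reconstruction is a classical lossless condenser, and that it can be iterated. We follow them, with a different choice of design. The advice depends only on the seed bits \emph{outside} one set of the design, so we let each set miss only $s$ points of the universe. If the missed sets are nearly disjoint, then $s$ seed bits shorten the source by a factor of almost $2^s$. Over all iterations the seed lengths telescope to about $\log N$.

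The classical analysis of this condenser first reduces to flat sources, and no such reduction is known for quantum side information. Our reconstruction argument applies only when lists catch the advice with probability close to one, whereas an attack may succeed with small probability. To close this gap we output the advice for several correlated seeds, as in classical error reduction~\cite{RRV99}. We then project the state onto the subspace where the adversary's test, averaged over seeds, is not small. (Such averaged tests also appear in~\cite{BFS17,CW26}.) On the projected state, a single advice string is caught almost surely. The projection need not preserve min-entropy, but its overlap with the original state is enough to carry the conclusion back.

For bounded storage and large $K$ we condense classically first, as in~\cite{BT12}. Our classical condenser spends only about $\log(N/K)$ seed bits. It uses the line-by-line reconstruction of low-degree polynomials from~\cite{TZS06,SU05}. The remaining $\log K$ bits go to our quantum-proof extractor.

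\paragraph{Our results.}
All extractors in this paper are strong, and \emph{explicit} means computable in time $\poly(N)$.

\begin{theorem}\label{thm:qp}
Let $N\ge4$, $2\le K\le N$ and $0<\eps<1/2$, and put $w=\log(K\log N/\eps)$.
\begin{enumerate}
\item There is an explicit quantum-proof $(K,\eps)$ extractor with seed and output lengths
\[
t=\log N+O\big(\sqrt{w\log N}+w^2\log K\big),\qquad m=K-6\log(1/\eps)-O(1).
\]
\item Fix constants $c,\gamma\in(0,1)$. Suppose that $K$ is sufficiently large and $K\ge(\log N/\eps)^c$, and write $K=N^\beta$, where $\beta$ may depend on $N$. There is an explicit quantum-proof $(K,\eps)$ extractor with
\[
t=\big(1+O(\sqrt\beta)\big)\log N,\qquad m=\Omega\big(K^{1-\gamma\sqrt\beta}\big).
\]
\end{enumerate}
\end{theorem}

In the first part, $t=(1+o(1))\log N$ whenever $\log(K/\eps)=o(\log^{1/3}N)$, and the entropy loss is optimal up to a constant factor~\cite{RT00}. The second part contains the logarithmic-seed theorem of~\cite{DV10}, including its inverse-polynomial error. It removes the requirement $K\ge N^{\Omega(1)}$. Moreover, its leading constant tends to one as $\beta\to0$, whereas that of Trevisan's extractor grows like $1/\beta$.

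In the storage model of~\cite{DV10} we reach the optimal constant for all entropies, with linear output.

\begin{theorem}\label{thm:storage}
Fix constants $\alpha,\eps\in(0,1/2)$. For every sufficiently large integer $K$, every $N\ge K$ and every $b\le(1-\alpha)K$, there is an explicit $(K,\eps)$ extractor against $b$ qubits of storage with
\[
t=\log N+O\big(\sqrt{\log N}\,\log\log N\big),\qquad m=\Omega(K).
\]
\end{theorem}

Theorem~\ref{thm:storage} is for constant error. We do not obtain leading constant one against unbounded side information when $K=N^\beta$ for a fixed $\beta\in(0,1)$.

\paragraph{Applications to cryptography.}
Suppose two parties share an $N$-bit string of which only $\poly\log N$ bits of min-entropy remain hidden from a quantum eavesdropper. By Theorem~\ref{thm:qp} they can distill all but $O(\log\log N)$ of those bits, with error $1/\poly\log N$. This takes $\log N+O(\sqrt{\log N\log\log N})$ public random bits. Theorem~\ref{thm:storage} similarly gives key expansion against bounded quantum storage from a key of asymptotically minimal length. Unlike the second extractor of~\cite{DV10}, ours are not claimed to be locally computable.

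\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:lists} develops quantum lists. Section~\ref{sec:construction} describes the condenser and derives Theorem~\ref{thm:qp} from its guarantee. Section~\ref{sec:security} proves that guarantee and then Theorem~\ref{thm:storage}.

\section{Notation and Preliminaries}\label{sec:prelim}

Logarithms are in base two and Hilbert spaces are finite-dimensional. We write $H(\cdot|\cdot)$ for conditional von Neumann (or Shannon) entropy and $h_2$ for the binary entropy function. Recall that $h_2(p)\le p\log(e/p)$. The distance between two states is half the trace norm of their difference.

\paragraph{Sources.}
A \emph{source} is a classical variable $X$ together with a quantum system $E$. It is described by operators $\rho_x\ge0$ on $E$ with $\sum_x\Tr\rho_x=1$. We purify each $\rho_x$ to a vector $\psi_x$, and regard $\psi=\bigoplus_x\psi_x$ as a unit vector. Every unit vector in this direct sum describes a source. A family $(A_x)$ of operators on $E$ acts on $\psi$ as a block diagonal operator $A$.

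We have $\Hm(X|E)\ge K$ if there is an operator $\sigma$ with $\Tr\sigma\le2^{-K}$ and $\rho_x\le\sigma$ for all $x$. The best probability of guessing $X$ from $E$ equals $2^{-\Hm(X|E)}$. Also $\Hm(X|E)\le H(X|E)$, and revealing $\ell$ classical bits lowers $\Hm$ by at most $\ell$. See~\cite{Tom16} for these facts.

\begin{fact}[\cite{BK02}]\label{fact:pgm}
Let $\rho=\sum_x\rho_x$. If $X$ can be guessed with probability $p$, then the pretty good measurement $\{\rho^{-1/2}\rho_x\rho^{-1/2}\}_x$ guesses it with probability at least $p^2$. In particular, its error is at most twice the optimal error.
\end{fact}

\paragraph{Extractors.}
A seed $Y$ is always uniform and independent of the source.

\begin{definition}
A function $\Ext:\{0,1\}^N\times\{0,1\}^t\to\{0,1\}^m$ has error $\eps$ on a source if $(\Ext(X,Y),Y,E)$ is within distance $\eps$ of $(U_m,Y,E)$, where $U_m$ is uniform and independent. It is a \emph{quantum-proof $(K,\eps)$ extractor} if this holds whenever $\Hm(X|E)\ge K$. It is a \emph{$(K,\eps)$ extractor against $b$ qubits of storage} if this holds whenever $X$ has min-entropy at least $K$ and $\dim E\le2^b$.
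\end{definition}

If a source is within distance $\eta$ of one on which $\Ext$ has error $\eps$, then $\Ext$ has error $\eps+2\eta$ on it. We use two instances of Trevisan's extractor.

\begin{theorem}[{\cite[Theorem 4.6 and Section 5]{DPVR12}}]\label{thm:trev}
For $2\le K\le N$ and $0<\eps<1/2$ there are explicit quantum-proof $(K,\eps)$ extractors with
\begin{enumerate}
\item $t=O(\log^2(N/\eps)\log K)$ and $m=K-4\log(1/\eps)-O(1)$;
\item $t=O(\log^2(N/\eps)/\log\kappa)$ and $m=\lfloor(K-O(\log(K/\eps)))/\kappa\rfloor$, for any $2\le\kappa\le N$.
\end{enumerate}
\end{theorem}

\paragraph{Small-bias sets.}
A multiset in a finite abelian group is \emph{$\lambda$-biased} if every nontrivial character has average at most $\lambda$ in absolute value on it.

\begin{fact}[\cite{AR94,WX08}]\label{fact:bias}
A nontrivial abelian group $G$ has a $\lambda$-biased multiset of size $\poly(\log|G|/\lambda)$, computable in time $\poly(|G|,1/\lambda)$.
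\end{fact}

By repeating a $\lambda/2$-biased multiset and truncating, we may take the size to be a power of two.

\section{Quantum Lists}\label{sec:lists}

\begin{definition}
A \emph{list of size $L\ge1$} is a family of operators $0\le Q_x\le I$ on $E$ with $\sum_xQ_x\le L\cdot I$. The \emph{catch probability} $c_L(X)$ is the maximum of $\sum_x\Tr\rho_xQ_x$ over such lists.
\end{definition}

The definitions give at once
\begin{equation}\label{eq:basic}
\Hm(X|E)\ge K\quad\Longrightarrow\quad c_L(X)\le L2^{-K}.
\end{equation}
For a seeded map $F(x,y)$, let $c_L(F)$ be the catch probability of $F(X,Y)$ with side information $(E,Y)$. Since $Y$ is classical, we may use a separate list $(Q^y_a)_a$ for each seed. Given such lists, put
\[
q^y_x=Q^y_{F(x,y)},\qquad A=\E_y\,q^y .
\]
We call $A$ the \emph{average operator} of the lists. Thus $0\le A\le I$, and $c_L(F)$ is the largest possible value of $\ip{\psi}{A\psi}$. Let $\err(F)$ be the least error in guessing $X$ from $(F(X,Y),Y,E)$. When needed, a subscript indicates the source.

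The first lemma is a converse to~\eqref{eq:basic}. Its smoothing operator is due to Datta and Renner~\cite{DR09}.

\begin{lemma}\label{lem:smooth}
If $c_L(X)\le\eta\le1/2$, then the source is within distance $\sqrt{2\eta}$ of one with $\Hm(X|E)\ge\log(L/\eta)-2$.
\end{lemma}

\begin{proof}
By semidefinite duality there are $\sigma,\Delta_x\ge0$ with $\rho_x\le\sigma+\Delta_x$ and $L\Tr\sigma+\sum_x\Tr\Delta_x\le\eta$. The operator $G_x=\sigma^{1/2}(\sigma+\Delta_x)^{-1/2}$ is a contraction, and $G_x\rho_xG_x^\dagger\le\sigma$. Its Hermitian part $\bar G_x$ satisfies
\[
\Tr\rho_x(I-\bar G_x)\le\Tr(\sigma+\Delta_x)-\Tr\sigma^{1/2}(\sigma+\Delta_x)^{1/2}\le\Tr\Delta_x .
\]
Hence $|\ip{\psi}{G\psi}|\ge1-\eta$ and $1/2\le\|G\psi\|\le1$. The source $G\psi/\|G\psi\|$ is within distance $\sqrt{1-(1-\eta)^2}\le\sqrt{2\eta}$ of $\psi$. Its operators are bounded by $4\sigma$, which has trace at most $4\eta/L$.
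\end{proof}

Next is a Fano inequality for lists.

\begin{lemma}\label{lem:fano}
If $V\in\{0,1\}^J$ is a function of $X$, then $H(V|E)\le1+\log L+J(1-c_L(X))$.
\end{lemma}

\begin{proof}
By continuity, assume that $\rho=\sum_x\rho_x$ is invertible. Take an optimal list and set
\[
M_v=2^{-J-1}I+\frac1{2L}\sum_{x:V(x)=v}Q_x,
\]
so that $\sum_vM_v\le I$. The Golden--Thompson inequality gives $\sum_v\Tr2^{\log M_v+\log\rho}\le\sum_v\Tr M_v\rho\le1$. The state of $(V,E)$ therefore has nonnegative relative entropy with respect to $\bigoplus_v2^{\log M_v+\log\rho}$. This says that
\[
H(V|E)\le-\sum_x\Tr\rho_x\log M_{V(x)} .
\]
The logarithm is operator monotone, and $\tau\mapsto-\log(2^{-J}+\tau/L)$ is convex on $[0,1]$. So
\[
-\log M_{V(x)}\le I-\log(2^{-J}I+Q_x/L)\le(1+\log L)I+J(I-Q_x).\qedhere
\]
\end{proof}

A decoder turns lists for the output into a list for the input. It matters below that the decoder only has to work on an auxiliary source $\phi$.

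\begin{lemma}\label{lem:pull}
Let $A$ be the average operator of lists of size $L$ for $F$. For any two sources $\phi,\psi$ in the same space,
\[
\sqrt{c_L(X)_\psi}\ \ge\ |\ip{\phi}{A\psi}|-\sqrt{\err(F)_\phi}.
\]
\end{lemma}

\begin{proof}
Let $(M^{y,a}_x)_x$ be the optimal measurement for guessing $X$ under $\phi$ when the seed is $y$ and the output is $a$. Write $M^y_x=M^{y,F(x,y)}_x$ and $R=\E_y\,q^y(M^y)^2q^y$. Then $0\le R_x\le I$ and $\sum_xR_x\le\E_y\sum_a(Q^y_a)^2\le L\cdot I$, so $R$ is a list of size $L$. By Cauchy--Schwarz,
\[
\ip{\psi}{R\psi}^{1/2}\ge|\E_y\ip{\phi}{M^yq^y\psi}|\ge|\ip{\phi}{A\psi}|-\big(\E_y\|(I-M^y)\phi\|^2\big)^{1/2}.
\]
The last expectation is at most $\err(F)_\phi$, because $(I-M^y)^2\le I-M^y$.
\end{proof}

The last lemma produces the auxiliary source. Suppose that $F$ has seeds in $\{0,1\}^s$, and let $g_1,\dots,g_D\in\{0,1\}^s$ be $\lambda$-biased. Define
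\[
F^+(x,y)=\big(F(x,y\oplus g_1),\dots,F(x,y\oplus g_D)\big).
\]
This map has the same seed length as $F$.

\begin{lemma}\label{lem:amp}
Suppose that $c=c_L(F^+)_\psi>\sqrt\lambda$, and let $A$ be an average operator attaining $c$. There are a source $\phi$ and lists of size $DL/\lambda^2$ for $F$, with average operator $A'$, such that
\[
\|(I-A')\phi\|\le2\sqrt\lambda,\qquad|\ip{\phi}{\psi}|^2\ge c-\sqrt\lambda,\qquad\ip{\phi}{A\psi}\ge c-\sqrt\lambda .
\]
\end{lemma}

\begin{proof}
Let $Q^y_a$ be the lists for $F^+$, indexed by tuples $a=(a_1,\dots,a_D)$. For a seed $z$ and an output $v$ of $F$, set
\[
W^z_v=\sum_{i=1}^D\ \sum_{a:\,a_i=v}Q^{z\oplus g_i}_a .
\]
Since $\sum_vW^z_v\le DL\cdot I$, the operators $W^z_v(W^z_v+\lambda^2I)^{-1}$ form a list of size $DL/\lambda^2$. Let $W^z$ have blocks $W^z_{F(x,z)}$, and put $p^z=\lambda^2(W^z+\lambda^2I)^{-1}$. The average operator of the new lists satisfies $I-A'=\E_z\,p^z$.

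If $z=y\oplus g_i$, then $(q^y)^2\le q^y\le W^z$. Therefore
\[
\|p^zq^y\|^2\le\|p^zW^zp^z\|\le\max_{\tau\ge0}\frac{\lambda^4\tau}{(\tau+\lambda^2)^2}=\frac{\lambda^2}4 .
\]
For unit vectors $\zeta,\zeta'$, expand $z\mapsto p^z\zeta$ and $y\mapsto q^y\zeta'$ in characters of $\{0,1\}^s$. The bias bound, Cauchy--Schwarz and Parseval's identity give
\[
\big|\E_{y,i}\ip{p^{y\oplus g_i}\zeta}{q^y\zeta'}-\ip{(I-A')\zeta}{A\zeta'}\big|\le\lambda .
\]
The two estimates together show that $\|(I-A')A\|\le2\lambda$.

Let $P$ be the spectral projection of $A$ for $[\sqrt\lambda,1]$. Then
\[
\|P\psi\|^2\ge\ip{\psi}{PA\psi}\ge c-\sqrt\lambda>0 .
\]
So $\phi=P\psi/\|P\psi\|$ satisfies the second and third claims. Finally, $\phi=A\phi'$ for some $\phi'$ of norm at most $1/\sqrt\lambda$, which gives the first.
\end{proof}

\section{Overview of the construction}\label{sec:construction}

\subsection{Preliminaries}

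We need an asymptotically good code, for instance a Justesen code padded with zeros.

\begin{fact}[\cite{Jus72}]\label{fact:code}
There are constants $\delta>0$ and $c_0\in\mathbb N$ such that, for every $a$, there is an explicit binary code with $2^a$ message bits, length $2^{a+c_0}$ and relative distance at least $\delta$.
\end{fact}

The sets in the next lemma are the \emph{complements} of those we feed to the Nisan--Wigderson generator~\cite{NW94}.

\begin{lemma}\label{lem:design}
Let $u<s\le r$ be positive integers with $s^2\le ru/6$. In time $2^{O(r)}$ one can find sets $S_0,\dots,S_{2^u}\subseteq[r+s]$ of size $s$ with $|S_i\cap S_j|\le u$ for $i\ne j$.
\end{lemma}

\begin{proof}
A random $s$-set meets a fixed $s$-set in more than $u$ points with probability at most
\[
\binom{s}{u+1}\Big(\frac sr\Big)^{u+1}\le\Big(\frac{es^2}{r(u+1)}\Big)^{u+1}\le2^{-u-1}.
\]
So a family of at most $2^u$ sets can always be extended, and we extend it by exhaustive search.
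\end{proof}

\subsection{Description of the construction}

\paragraph{Parameters.}
Let $N,K,\eps,w$ be as in Theorem~\ref{thm:qp}. Put $\lambda=(\eps/(C\log N))^{16}$ for a large absolute constant $C$. Let $D=\poly(\log N/\lambda)$ bound the size of the $\lambda$-biased sets of Fact~\ref{fact:bias} in $\{0,1\}^s$ for all $s\le2\lceil\log N\rceil$, and put $\Gamma=D/\lambda^2$. Let $u\ge\max\{1,c_0\}$ be the least integer for which $J=2^u$ satisfies
\begin{equation}\label{eq:J}
J\ge D\qquad\text{and}\qquad J\sqrt\lambda\ge1+K+(1+\log N)\log\Gamma .
\end{equation}
Then $u=O(w)$.

\paragraph{One stage.}
Consider inputs of length $2^a$ with $a\ge600u$. Put $r=a+c_0$ and $s=\lfloor\sqrt{au/6}\rfloor$, so that $10u\le s\le a/60$. View the encoding of $x$ from Fact~\ref{fact:code} as a function $f_x:\{0,1\}^r\to\{0,1\}$. Take $S_0,\dots,S_J$ from Lemma~\ref{lem:design}, and let $\pi_j:\{0,1\}^{r+s}\to\{0,1\}^r$ delete the coordinates in $S_j$.

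For a seed $z\in\{0,1\}^s$, the string $\Adv(x,z)$ consists of the restrictions of $f_x$ to the subcubes
\[
\{\pi_j(y):\ y|_{S_i}=z\},\qquad0\le i\le J,\quad1\le j\le J,\quad i\ne j .
\]
There are $J^2$ subcubes, and each has $|S_i\setminus S_j|\ge s-u$ fixed coordinates. The stage outputs $\Adv^+(x,z)$, whose length is at most $DJ^22^{r-s+u}\le2^{a-s+5u}$. We pad it to length $2^{a'}$, where $a'=a-s+5u$.

\paragraph{The condenser.}
Pad the source to length $2^{a_0}$, where $a_0=\lceil\log N\rceil$. Apply stages with independent seeds for as long as $a\ge600u$. Let $T$ be the number of stages and $F$ their composition. The condenser is
\[
\Cond=F^+ .
\]
If $T=0$, we let $\Cond$ be the identity, with an empty seed.

In each stage $a-a'\ge s/2\ge5u$. Hence $T\le\log N$ and the total seed length is at most $2a_0$, so the bound $D$ applies to $F^+$ as well. Moreover $\sqrt a-\sqrt{a'}\ge s/(4\sqrt a)\ge\sqrt u/12$, which gives $T\le12\sqrt{a_0/u}$. Summing $s=a-a'+5u$ over the stages bounds the seed length by
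\begin{equation}\label{eq:seed}
a_0+5uT\le a_0+60\sqrt{a_0u}.
\end{equation}
The output has at most $D2^{600u}$ bits. If $T\ge1$ then $2^{600u}\le2N$, so all steps take time $\poly(N)$.

\subsection{Main theorem}

\begin{theorem}\label{thm:cond}
The explicit map $\Cond$ has seed length $\log N+O(\sqrt{w\log N})$ and output length $2^{O(w)}$. For every source and every $1\le L\le2^K$,
\[
c_L(\Cond)\le\sqrt{c_L(X)}+\eps .
\]
\end{theorem}

The same list size appears on both sides. The entropy loss is therefore independent of the number of stages.

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
We may assume that $K\ge4\log(1/\eps)+12$. Otherwise the first part is vacuous, and the hypotheses of the second part fail. Put $\eta=\eps^2/32$ and $L=2^K\eta^2/4\ge1$. Apply Theorem~\ref{thm:cond} with error $\eta/2$, which changes $w$ by a constant factor.

If $\Hm(X|E)\ge K$, then~\eqref{eq:basic} gives $c_L(\Cond)\le\eta$. By Lemma~\ref{lem:smooth}, the output with side information $(E,Y)$ is within distance $\eps/4$ of a source of conditional min-entropy $K-2\log(1/\eps)-9$. Its length is $2^{O(w)}$. We apply Theorem~\ref{thm:trev} to it, with error $\eps/2$ and a fresh seed. The total error is at most $\eps$.

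The first extractor of Theorem~\ref{thm:trev} gives part~1. In part~2 we have $w=O(\log K)$, and we use the second extractor with $\kappa=\max\{2,K^{\gamma\sqrt\beta}\}$. Its seed length is $O(\log K/\sqrt\beta)=O(\sqrt\beta\log N)$, and its output length is $\Omega(K/\kappa)$.
\end{proof}

\section{Proof of security}\label{sec:security}

\subsection{Reconstruction from the advice}

In this subsection $X$ denotes the input of one stage.

\begin{lemma}\label{lem:recon}
Let $1+\log L\le J\sqrt\lambda$. Suppose that either
\begin{enumerate}
\item[(a)] $c_L(\Adv)\ge1-\eta$, or
\item[(b)] $X$ is a function of a classical variable $\hat X$ with $c_L(\hat X)\ge1-\eta$.
\end{enumerate}
Then $\err(\Adv)\le2(\eta+\sqrt\lambda)/\delta$.
\end{lemma}

\begin{proof}
Let $Y$ be uniform in $\{0,1\}^{r+s}$, and let $V_j=f_X(\pi_j(Y))$ for $1\le j\le J$. For fixed $Y=y$, the string $V=(V_1,\dots,V_J)$ is a function of $\Adv(X,y|_{S_0})$. In case (b) it is also a function of $\hat X$. In either case, Lemma~\ref{lem:fano} averaged over $y$ gives $H(V|EY)\le J\eta'$, where $\eta'=\eta+\sqrt\lambda$. By the chain rule there is an $i$ with
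\[
H(V_i\,|\,V_1\cdots V_{i-1}EY)\le\eta' .
\]
The seed $Y$ consists of the two independent uniform strings $Z=Y|_{S_i}$ and $\Pi=\pi_i(Y)$. The bits $V_1,\dots,V_{i-1}$ can be read from $\Adv(X,Z)$ given $Y$. Data processing therefore gives
\[
H\big(f_X(\Pi)\,\big|\,\Adv(X,Z),Z,E,\Pi\big)\le\eta' .
\]
Since $\Hm\le H$, the bit $f_X(\Pi)$ can be guessed from this side information with error at most $1-2^{-\eta'}\le\eta'$.

We finish with an observation of K\"onig and Terhal~\cite{KT08}. Let $X'$ be the outcome of the pretty good measurement for $X$ on $(\Adv(X,Z),Z,E)$. This measurement does not depend on $\Pi$. For each position $p$, reporting $f_{X'}(p)$ is exactly the pretty good measurement for the bit $f_X(p)$. By the distance of the code and Fact~\ref{fact:pgm},
\[
\delta\Pr[X'\ne X]\le\Pr[f_{X'}(\Pi)\ne f_X(\Pi)]\le2\eta' .\qedhere
\]
\end{proof}

The next lemma has no hypothesis on the source, and its error is additive. This lets us iterate it.

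\begin{lemma}\label{lem:stage}
If $1+\log(\Gamma L)\le J\sqrt\lambda$, then every source satisfies
\[
c_L(\Adv^+)\le c_{\Gamma L}(X)+O(\lambda^{1/4}).
\]
\end{lemma}

\begin{proof}
Let $c=c_L(\Adv^+)_\psi$, and assume that $c>\sqrt\lambda$. Take $\phi$ and $A'$ from Lemma~\ref{lem:amp}. Then $c_{\Gamma L}(\Adv)_\phi\ge\ip{\phi}{A'\phi}\ge1-2\sqrt\lambda$. By Lemma~\ref{lem:recon}(a), $\err(\Adv)_\phi\le6\sqrt\lambda/\delta$. Lemma~\ref{lem:pull}, applied to $A'$, now gives
\[
\sqrt{c_{\Gamma L}(X)_\psi}\ge|\ip{\phi}{\psi}|-2\sqrt\lambda-O(\lambda^{1/4})\ge\big(c-\sqrt\lambda\big)^{1/2}-O(\lambda^{1/4}).
\]
Rearranging and squaring proves the lemma.
\end{proof}

\subsection{Security against quantum side information}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
The lengths were computed in and after~\eqref{eq:seed}. The case $T=0$ is trivial, so let $T\ge1$. Let $X_0=X$, and let $X_j$ be the output of stage $j$. Fix a source $\psi$, and assume that $c=c_L(\Cond)_\psi>\sqrt\lambda$. Take $A$ and $\phi$ from Lemma~\ref{lem:amp}, applied to $F$. Note that $\phi$ does not depend on any seed.

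\emph{Step 1: under $\phi$, a long list catches $X$.}
We have $c_{\Gamma L}(F)_\phi\ge1-2\sqrt\lambda$. Apply Lemma~\ref{lem:stage} to stages $T,T-1,\dots,1$, each time fixing the earlier seeds and then averaging over them. This gives
\[
c_{\Gamma^{T+1}L}(X)_\phi\ge1-O(T\lambda^{1/4}).
\]
By~\eqref{eq:J} and $T\le\log N$, all list sizes up to $\Gamma^{T+1}L$ meet the size conditions of Lemmas~\ref{lem:recon} and~\ref{lem:stage}.

\emph{Step 2: under $\phi$, the output determines $X$.}
Once the earlier seeds are fixed, $X_{j-1}$ is a function of $X$. Also, $X_j$ contains the advice for $X_{j-1}$ at a uniform seed. By Step~1 and Lemma~\ref{lem:recon}(b), there is a measurement that recovers $X_{j-1}$ from $X_j$, $E$ and the seeds with error $\eta=O(T\lambda^{1/4})$.

Let $M_j$ be the block diagonal operator of its correct outcome, given the correct $X_j$. This operator depends on the seeds. Perform the measurements for $j=T,\dots,1$ in turn, with square roots as Kraus operators, passing each guess to the next measurement. All guesses are correct with probability $\E\|M_1^{1/2}\cdots M_T^{1/2}\phi\|^2$. We have
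\[
\phi-M_1^{1/2}\cdots M_T^{1/2}\phi=\sum_{j=1}^TM_1^{1/2}\cdots M_{j-1}^{1/2}\big(I-M_j^{1/2}\big)\phi .
\]
Since $(I-M_j^{1/2})^2\le I-M_j$, this vector has root mean square norm at most $T\sqrt\eta$. The output of $\Cond$ contains the value of $F$ at a uniform seed, so
\[
\err(\Cond)_\phi\le\err(F)_\phi\le2T\sqrt\eta=O(T^{3/2}\lambda^{1/8}).
\]

\emph{Step 3: under $\psi$, a list of the original size catches $X$.}
Apply Lemma~\ref{lem:pull} to the original lists, which have size $L$ and average operator $A$:
\[
\sqrt{c_L(X)_\psi}\ge c-\sqrt\lambda-O(T^{3/4}\lambda^{1/16}).
\]
Since $\lambda^{1/16}=\eps/(C\log N)$, the right side is at least $c-\eps$ when $C$ is large enough.
\end{proof}

\subsection{A classical condenser with a short seed}

Theorem~\ref{thm:storage} needs the following statement, which involves no side information.

\begin{proposition}\label{prop:classical}
For every $\theta>0$ there is an integer $C_\theta$ such that the following holds for large $N$ and integers $1\le K\le N$. There is an explicit seeded map $G$ on $\{0,1\}^N$, with seed length $\log(N/K)+O(\sqrt{\log N}\log\log N)$ and output length $C_\theta K$, such that
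\[
H(X\,|\,G(X,Y),Y)\le\theta K
\]
whenever $X$ is supported on a set $\mathcal X$ of size at most $2^K$.
\end{proposition}

We call this conditional entropy the \emph{loss}. For fixed seeds, the image of $\mathcal X$ again has size at most $2^K$. By the chain rule, bounds on the loss therefore add under composition.

Both steps of the proof use the halving predictor (see~\cite{Lit88}). Given a sequence of functions of $x\in\mathcal X$, it predicts the next value by a plurality vote among the members of $\mathcal X$ consistent with the earlier values. Each mistake at least halves that set, so there are at most $K$ mistakes. We also need an estimate of Katz, which Chung~\cite{Chu89} used to construct expanders.

\begin{theorem}[\cite{Kat89}]\label{thm:katz}
Let $d\ge2$ and $\F_{q^d}=\F_q(\xi)$. Every nontrivial character $\chi$ of $\F_{q^d}^*$ satisfies $|\sum_{a\in\F_q}\chi(\xi+a)|\le(d-1)\sqrt q$.
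\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
\emph{Step 1: reduction to length $K2^{O(\sqrt{\log N})}$.}
Put $d=\lceil\sqrt{\log N}\rceil$ and $h=d\lceil N^{1/d}\rceil$. Let $q$ be the least power of two with $q\ge h\log^4N$. Use the bits of $x$ as coefficients of a polynomial $f_x$ on $\F_q^d$ with individual degrees below $\lceil N^{1/d}\rceil$, and hence total degree at most $h$. Identify $\F_q^d$ linearly with $\F_{q^d}$. Its multiplicative group has order $n_0=q^d-1$, where
\[
16N\le n_0\le N2^{O(\sqrt{\log N}\log\log N)} .
\]
A generator $\xi$ can be found by exhaustive search. For an integer $i$, define the line
\[
\Lambda_i=\{\xi^i(\xi+a):a\in\F_q\}.
\]
On each line, $f_x$ is a univariate polynomial of degree at most $h\le q/2$.

Put $\ell=16K$, and choose $s$ with $n_0\le\ell2^s<2n_0$. On seed $y\in\{0,\dots,2^s-1\}$, output the values of $f_x$ on the lines $\Lambda_{\ell y+i}$ for $0\le i<\ell$. The seed length is as required, and the output has $\ell q\log q=K2^{O(\sqrt{\log N})}$ bits.

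The lines $\Lambda_{\ell y+i}$ with $0\le i<n_0$ cover all nonzero points, so the values on them determine $x$. We bound the entropy of each line given the earlier ones. Fix $j\ge1$, and consider the block of indices $j\ell\le i<(j+1)\ell$.

From each nonzero point $p_0$, run the halving predictor on the $j\ell$ values $f_x(p_0),f_x(p_0\xi),\dots$. Each nonzero point $p$ then receives $j\ell$ predictions, and we take their plurality as the guess for $f_x(p)$. This guess uses only the values at $p\xi^{-1},\dots,p\xi^{-(j\ell-1)}$. For $p\in\Lambda_{\ell y+i}$ with $i$ in the block, those points lie on earlier lines.

For any $x\in\mathcal X$ there are at most $Kn_0$ wrong predictions in all, and a wrong guess requires at least $j\ell/2$ of them. So the set $B_x$ of wrongly guessed points has density at most $2K/(j\ell)=1/(8j)$. For a uniform index $i'$ modulo $n_0$, the fraction $|B_x\cap\Lambda_{i'}|/q$ has mean at most $1/8$. By Theorem~\ref{thm:katz} and Parseval's identity, its variance is at most $d^2/(8jq)$. By Chebyshev's inequality, it reaches $1/4$ with probability at most $8d^2/(jq)$. Whenever it is below $1/4$, unique decoding of the guesses recovers $f_x$ on the line.

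As $y$ ranges over the seeds and $i$ over the block, $\ell y+i$ takes $\ell2^s$ consecutive values. These cover each residue modulo $n_0$ once or twice. So the average decoding error in the block is at most $p_j=16d^2/(jq)\le1/2$. By Fano's inequality and concavity, the block contributes entropy at most $\ell\big(h_2(p_j)+p_j(h+1)\log q\big)$. Summing over $j\le n_0$, the loss is
\[
O\Big(\frac{Kd^2}{q}\cdot h\log N\cdot\log n_0\Big)=O(K/\log N).
\]

\emph{Step 2: reduction to length $O(K)$.}
We shorten the string repeatedly using random shifts, a device also used for dimension expanders in~\cite{DS11}. Suppose the current length is $n>C_\theta K$. Write the input as three rows of length $n'=\lceil n/3\rceil$, and put $a=\lfloor n'/4\rfloor$. Let $\mu=1/\log^2N$ and $e_1=0$. Draw $e_2,e_3\in\{0,\dots,a-1\}$ independently from a $\mu$-biased multiset in $\mathbb Z_a$, which takes $O(\log\log N)$ seed bits.

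Shift row $i$ to the right by $e_i$, and pad with zeros to $n'+a$ columns. For each column $(v_1,v_2,v_3)$, output $(v_1\oplus v_2,v_2\oplus v_3)$. For large $C_\theta$ the new length is at most $0.9n$.

Run the halving predictor separately along each unshifted row. The set $B_i$ of mistakes in row $i$ has size at most $K$ and does not depend on the shifts. Call a column \emph{crowded} if it contains at least two mistakes. The output and the set of crowded columns determine the input, from left to right. Indeed, the two parities and the predictions give the error pattern of a column up to complementation, and exactly one of the two candidates is crowded.

Let $\nu_i(v)$ count the elements of $B_i$ congruent to $v$ modulo $a$. Then $\sum_v\nu_i(v)\le K$ and $\nu_i(v)\le5$. For $i<j$, the expected number of columns in which both rows err is at most
\[
\E\sum_{v\in\mathbb Z_a}\nu_i(v-e_i)\nu_j(v-e_j)\le\frac{K^2}a+\mu\|\nu_i\|_2\|\nu_j\|_2\le\frac{K^2}a+5\mu K,
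\]
by Fourier expansion in $e_j$. So the expected fraction of crowded columns is at most $p=(3K^2/a+15\mu K)/(n'+a)$, and $(K/n)^2\le p\le1/2$. The loss of this round is at most
\[
(n'+a)h_2(p)=O\big(K(K/n+\mu)\log(n/K)\big).
\]

After $O(\sqrt{\log N})$ rounds the length is at most $C_\theta K$, and we pad to that length. The lengths decrease geometrically, and $\log(n/K)=O(\sqrt{\log N})$ throughout. The total loss of both steps is therefore $O(K\log C_\theta/C_\theta+K/\log N)$. This is at most $\theta K$ for large $C_\theta$ and $N$.
\end{proof}

\subsection{Security against quantum storage}

It remains to extract at constant entropy rate. We use the block-source composition of~\cite{NZ96,BT12}, with Theorem~\ref{thm:qp} generating the inner seed.

\begin{lemma}\label{lem:rate}
For constants $\mu,\eps\in(0,1/2)$ and large $n$, there is an explicit quantum-proof $(\mu n,\eps)$ extractor on $n$ bits with seed length $\log n+O(\sqrt{\log n\log\log n})$ and output length $\Omega(n)$.
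\end{lemma}

\begin{proof}
Put $\nu=\lceil2/\mu\rceil$. View $x$ as a polynomial of degree less than $\nu$ over the field of size $2^{\lceil n/\nu\rceil}$. Let $U=X(Z)$, where $Z$ is uniform on a fixed set of $B$ field elements and $B$ is a large constant power of two.

We first show that $U$ has linear entropy. Put $L=2^{\mu n/(2\nu)}$. Suppose that lists of size $L$, with average operator $A=\E_z\,q^z$, catch $U$ with probability $c$. By Jensen's inequality, $\ip{\psi}{A^\nu\psi}\ge c^\nu$. Expanding $A^\nu$ shows that, if $c^\nu>\nu^2/B$, there are distinct $z_1,\dots,z_\nu$ with
\[
\|R\psi\|\ge c^\nu-\nu^2/B,\qquad R=q^{z_1}\cdots q^{z_\nu}.
\]
The values $x(z_1),\dots,x(z_\nu)$ determine $x$. Summing over these values one at a time shows that $(R_x^\dagger R_x)_x$ is a list of size $L^\nu$. By~\eqref{eq:basic}, we conclude that $c^\nu\le\nu^2/B+2^{-\mu n/4}$. For large $B$ and $n$ this gives $c\le\eps^2/32$. By Lemma~\ref{lem:smooth}, $U$ with side information $(E,Z)$ is within distance $\eps/4$ of having conditional min-entropy $\mu n/(2\nu)$.

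Let $\Ext_2$ be the first extractor of Theorem~\ref{thm:trev} for this entropy, with error $\eps/4$. Its seed length is $t_2=O(\log^3n)$. Let $\Ext_1$ be the extractor of Theorem~\ref{thm:qp}(1) with error $\eps/4$, entropy $t_2+O(1)$ and output length $t_2$. Its seed $Y$ has length $\log n+O(\sqrt{\log n\log\log n})$. On seed $(Y,Z)$ we output
\[
\Ext_2\big(U,\Ext_1(X,Y)\big).
\]
We have $\Hm(X|EZU)\ge\mu n/2-1$. So $\Ext_1(X,Y)$ is $\eps/4$-close to uniform given $(E,Z,U,Y)$. If it is replaced by an independent uniform string, the output has error at most $\eps/4+2\cdot\eps/4$. The total error is at most $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:storage}]
A distribution of min-entropy $K$ is a convex combination of uniform distributions on sets of size $2^K$. The storage bound holds for each component, so we may assume that $X$ is uniform on such a set $\mathcal X$.

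Take $G$ from Proposition~\ref{prop:classical} with $\theta=\alpha\eps/16$, and let $Z=G(X,Y)$. The loss is the expected logarithm of the size of the fibre $\{x\in\mathcal X:G(x,Y)=Z\}$. By Markov's inequality, this size is at most $2^{\alpha K/4}$ except with probability $\eps/4$. Condition on that event, which moves the state by at most $\eps/4$.

For each value of $Z$, the corresponding operator on $(Y,E)$ is now at most $2\cdot2^{\alpha K/4-K}\,\rho_Y\otimes I_E$, where $\rho_Y$ is the uniform state. Since $\Tr I_E\le2^b$, the conditioned state satisfies
\[
\Hm(Z|EY)\ge K-b-\alpha K/4-1\ge\alpha K/2 .
\]
Apply Lemma~\ref{lem:rate} to $Z$ with $n=C_\theta K$, $\mu=\alpha/(2C_\theta)$ and error $\eps/2$. The output has $\Omega(K)$ bits and error at most $\eps$. The total seed length is
\[
\log(N/K)+\log K+O\big(\sqrt{\log N}\log\log N\big).\qedhere
\]
\end{proof}

\end{document}
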